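\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\BE#1{\begin{equation}\label{#1}}
\def\EE{\end{equation}}
\def\eref#1{(\ref{#1})}
\def\lra{\longrightarrow}
\def\ov#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\P{\mathbb P}
\def\La{\Lambda}\def\Si{\Sigma}\def\Ga{\Gamma}\def\Th{\Theta}\def\De{\Delta}
\def\al{\alpha}\def\ga{\gamma}\def\de{\delta}\def\la{\lambda}
\def\om{\omega}\def\si{\sigma}\def\eps{\epsilon}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cM{\mathcal M}\def\cP{\mathcal P}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cZ{\mathcal Z}
\def\fM{\mathfrak M}\def\fc{\mathfrak c}\def\fs{\mathfrak s}\def\fI{\mathfrak i}
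\def\bD{\mathbf D}\def\bm{\mathbf m}
\def\nd{\textnormal{d}}\def\GW{\textnormal{GW}}\def\nE{\textnormal{E}}
\def\sgn{\operatorname{sgn}}\def\supp{\operatorname{supp}}
\def\Aut{\operatorname{Aut}}\def\Ind{\operatorname{Ind}}\def\ev{\textnormal{ev}}
\def\dbar{\bar\partial}\def\prt{\partial}

\begin{document}

\title{Integrality of Real Gromov-Witten Invariants\\
of Higher-Dimensional Calabi-Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We obtain a Gopakumar-Vafa formula for the positive-genus real Gromov-Witten invariants
of real-oriented symplectic Calabi-Yau manifolds of every odd complex dimension $n\ge5$
and prove that its coefficients are integers.
For $n=5$, this is the real analogue, asked for by Georgieva and Zinger,
of the genus~1 transformation of Pandharipande and Zinger.
Unlike its complex counterpart, the real formula is the same in all dimensions
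and involves no genus~0 invariants.
In particular, the real genus~1 invariants have odd denominators.
The proof uses perturbations of the Cauchy-Riemann equation that commute
with isogenies of the domain and have no nodal solutions.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
The Gromov-Witten (or GW-) invariants of a compact symplectic manifold are in general not integers,
because stable maps have automorphisms.
For Calabi-Yau manifolds, explicit transformations that should convert them into integers
were proposed in~\cite{GV} in complex dimension~3, in~\cite{KP} in dimension~4,
and in~\cite{PZ} in dimension~5.
{\it Real} GW-theory counts curves preserved by an anti-symplectic involution.
Georgieva and Zinger~\cite{RealGWsI} constructed it in all genera for targets of odd complex dimension,
and Walcher~\cite{Walcher} had earlier predicted the corresponding transformation in dimension~3.
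The real analogue of the genus~1 transformation in dimension~5 is listed as an open problem
in \cite[Section~1]{RealGWsGeom}.
The present paper finds this transformation, in dimension~5 and in all higher odd dimensions,
and proves that it produces integers.\\

\noindent
Let $(X,\om)$ be a compact symplectic $2n$-manifold and $\phi$ be an involution on~$X$
with $\phi^*\om=-\om$ and fixed locus~$X^\phi$.
We call the \textsf{real symplectic manifold} $(X,\om,\phi)$ \textsf{Calabi-Yau}
if $c_1(X,\om)$ vanishes in $H^2(X;\Q)$.
Following \cite[Definition~1.1]{RealGWsGeom}, a \textsf{real orientation} on $(X,\om,\phi)$
is a triple $(L,[\psi],\fs)$.
Here $L$ is a complex line bundle over~$X$,
$[\psi]$ is a homotopy class of isomorphisms $\La_\C^nTX\approx L\otimes\phi^*\ov L$
commuting with the natural conjugations,
and $\fs$ is a spin structure on $TX^\phi\oplus L^*|_{X^\phi}$ for the orientation given by~$[\psi]$.\\

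\noindent
Suppose $n$ is odd.
By \cite[Theorems~1.3,1.4]{RealGWsI} and \cite[Theorem~1.2]{RealGWsGeom},
a real orientation endows the moduli space $\ov\fM_{g,0}^\phi(B;J)$ of stable real
$J$-holomorphic maps of degree $B\in H_2(X;\Z)$ from connected genus~$g$ curves
with a virtual class of dimension
$$(1-g)(n-3)+\langle c_1(X,\om),B\rangle.$$
If $X$ is Calabi-Yau and $n\ge5$, the primary invariants of genus $g\ge2$ therefore vanish.
Those of genus~1 reduce by the divisor relation to the numbers
$$\GW_{1,B}^\phi\equiv\deg\big[\ov\fM_{1,0}^\phi(B;J)\big]^{\textnormal{vir}}\in\Q.$$

\begin{thm}\label{main_thm}
Suppose $(X,\om,\phi)$ is a compact real Calabi-Yau $2n$-manifold with a real orientation
and $n\ge5$ is odd.
The numbers $\nE_{1,B}^\phi$ defined for $B\in H_2(X;\Z)$ with $\om(B)>0$ by
\BE{main_e}
\GW_{1,B}^\phi=\sum_{\substack{kB'=B\\ k\ge1~\textnormal{odd}}}\frac1k\,\nE_{1,B'}^\phi\EE
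are integers.
\end{thm}

\begin{crl}\label{main_crl}
Under the assumptions of Theorem~\ref{main_thm}, the denominator of $\GW_{1,B}^\phi$ is odd,
and $\GW_{1,B}^\phi\in\Z$ unless $B$ is divisible by an odd prime.
Furthermore,
$$\exp\bigg(2\sum_{\om(B)>0}\GW_{1,B}^\phi\,q^B\bigg)
=\prod_{\om(B)>0}\bigg(\frac{1+q^B}{1-q^B}\bigg)^{\nE_{1,B}^\phi}$$
is a series with integer coefficients.
\end{crl}

\noindent
By \cite[Proposition~2.1]{RealGWsI}, Theorem~\ref{main_thm} applies for example to
the smooth intersections of two real quartics in~$\P^7$ and
to the smooth real hypersurfaces of degree~9 in~$\P^8$.
All odd primes do occur in the denominators.
Let $C$ be a real elliptic curve with two real circles, $Y$ be a real K3 surface with $Y^\phi=S^2$,
and $X=C\times Y^m$.
For an odd prime~$p$, the moduli space in degree $p[C]$ consists of two copies of~$(S^2)^m$,
with isotropy groups $\Z_p$ and~$\{1\}$.
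Its obstruction bundle is its tangent bundle, and so the invariant is $2^m(\pm1/p\pm1)$.\\

\noindent
In the complex setting, the integrality conjecture in dimension~3 is a theorem of
Ionel and Parker~\cite{IPgv}; for dimension~4, see~\cite{KT}.
The formula conjectured in~\cite{PZ} corrects the genus~1 invariants by $1/24$ times
Chern numbers of the families of rational curves.
It is derived from an idealized picture of these families, which breaks down above dimension~5.
No such correction appears in~\eref{main_e}.
In the real setting, the earlier work on Gopakumar-Vafa formulas concerns $n=3$.
It covers genus~0 \cite{ZO}, the classes with $c_1>0$ \cite{NZ}, and local curves~\cite{GI};
work of Georgieva and Ionel on Calabi-Yau sixfolds is announced in \cite[Section~1]{RealGWsGeom}.
The proof below is valid for $n=3$ too, where \eref{main_e} is the genus~1 part of Walcher's formula.
We do not treat genus~0, and we do not identify $\nE_{1,B}^\phi$
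with a count of embedded $J$-holomorphic curves.\\

\noindent
The proof avoids analyzing the multiple covers of rational curves.
We first equip each domain with a holomorphic one-form, up to a positive multiple.
This removes the elliptic involutions and replaces $\GW_{1,B}^\phi$ by $2\GW_{1,B}^\phi$.
A map from a torus is now a doubly periodic map from~$\C$.
We then add a nonlocal term to the Cauchy-Riemann equation on~$\C$.
This term does not refer to the lattice of periods, and so covers of solutions are solutions.
For a generic such term, there are no nodal solutions, real or not.
The congruences thus reduce to a computation with the covers of one real torus,
which gives $2\nE_{1,B}^\phi\in\Z$.
The factor of~2 is removed by including the real solutions in a finite set of
complex solutions whose signed count is zero.\\

\noindent
The perturbations extend those of Ruan and Tian~\cite{RT}.
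The use of twisted operators to describe the signs of covers of tori is due to Taubes~\cite{Taubes};
see~\cite{IPtori} for its relation with GW-invariants and~\cite{Wendl}
for the splitting by representations of the deck group.
The weighted counts of tori are analogous to Fuller's index of periodic orbits~\cite{Fuller},
which is related to genus~1 GW-invariants in~\cite{Sav}.
The {\it good} covers of Section~\ref{complex_subs} are named after the good orbits of~\cite{EGH}.\\

\noindent
Section~\ref{nota_sec} sets up the notation.
The perturbations are constructed in Section~\ref{constr_subs}.
We prove compactness and transversality in Sections~\ref{compact_subs} and~\ref{trans_subs}
and recover the real GW-invariants in Section~\ref{virt_subs}.
The signs of covers are compared in Section~\ref{signs_subs}.
We count the complex solutions in Section~\ref{complex_subs} and
complete the proof of Theorem~\ref{main_thm} in Section~\ref{wrapup_subs}.

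\section{Notation and terminology}
\label{nota_sec}

\noindent
Let $(X,\om,\phi)$ and $(L,[\psi],\fs)$ be as in Theorem~\ref{main_thm}.
We say that a subset of a manifold has \textsf{dimension at most~$m$} if it is covered by
the images of countably many smooth maps from manifolds of dimension at most~$m$.
For an $\om$-compatible almost complex structure~$J$ with $\phi^*J=-J$,
let $S\subset X$ be the union of the images of all nonconstant $J$-holomorphic spheres.

\begin{lmm}\label{spheres_lmm}
For a generic such~$J$, the subsets $S\subset X$ and $S\cap X^\phi\subset X^\phi$
have dimensions at most $2n-4$ and $n-2$, respectively.
\end{lmm}

\begin{proof}
It is enough to consider simple spheres.
If the image of such a sphere is not $\phi$-invariant, then $J$ can be varied freely near
a dense set of its points.
By the proofs of \cite[Propositions~3.2.1,3.4.2]{MS}, these spheres with one marked point
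generically form a manifold of dimension $2n-4$ on which the evaluation map is transverse to~$X^\phi$.
They contribute dimension $n-4$ to $S\cap X^\phi$.
The remaining spheres are real.
By the real version of the same argument, as in~\cite{RealRT}, they form a manifold of dimension $n-3$,
and the evaluation at a non-real point of the domain is transverse to~$X^\phi$.
They thus sweep out dimension $n-1\le2n-4$.
Their non-real points miss~$X^\phi$, while their real points sweep out dimension $n-2$.
\end{proof}

\noindent
We fix such a~$J$ and the metric $\om(\cdot,J\cdot)$.
In a holomorphic coordinate $z=x+\fI y$,
\BE{energy_e}
\tfrac12|\nd u|^2\nd x\,\nd y=u^*\om+\tfrac12\big|\prt_xu+J\prt_yu\big|^2\nd x\,\nd y.\EE
Choose $\hbar>0$ so that every map of energy at most~$2\hbar$ from a closed Riemann surface
has zero $\om$-area.
This is possible because a map of small energy pairs trivially with a basis of integral classes
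in~$H^2(X;\R)$.
We also fix $M_0>0$, set $M=M_0+2\hbar$, and consider only the degrees $B$ with $0<\om(B)\le M_0$.\\

\noindent
Let $G$ be the group of transformations $z\mapsto a+rz$ of~$\C$ with $a\in\C$ and $r\in\R^+$.
Let $\wh G$ be the group generated by $G$ and $z\mapsto\ov z$.
We denote by $r(g)$ the dilation factor of $g\in\wh G$, by $\eps(g)=\pm1$ its effect on
the orientation of~$\C$, and by $\nd g$ a left Haar measure on~$\wh G$.
Subgroups of~$\C$ are viewed as groups of translations.\\

\noindent
A \textsf{field} is a pair $F=(u,\mu)$ consisting of a continuous map $u\colon\C\lra X$ and
a Radon measure~$\mu$ on~$\C$.
The field $g^*F$ consists of the measure $g^*\mu$ and the map $u\circ g$ if $\eps(g)=1$
or $\phi\circ u\circ g$ if $\eps(g)=-1$.
Sections of $u^*TX$ are pulled back in the same way, using~$\nd\phi$.
A \textsf{moment} is a function of~$F$ of the form
$$\int_\C f\big(z,u(z)\big)\nd x\,\nd y \qquad\hbox{or}\qquad \int_\C f\,\nd\mu,$$
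with $f$ smooth and compactly supported on $\C\times X$ or~$\C$.
The moments separate fields and define a metrizable topology, in which $\wh G$ acts continuously.\\

\noindent
For a nonzero discrete subgroup $\La\subset\C$, let $\ell(\La)$ be the length of its shortest
nonzero vector.
Let $\Si_\La$ be the torus $\C/\La$ if $\La$ has rank~2 and
the sphere obtained by adding the two \textsf{ends} to the cylinder $\C/\La$ otherwise.
A \textsf{core} is a pair $(F,\La)$ such that $u$ is the lift of a $W^{1,4}$-map from~$\Si_\La$
and $\mu$ is the lift of a measure
$$\tfrac12|\nd u|^2\nd x\,\nd y+m_1\de_{z_1}+\ldots+m_a\de_{z_a},\qquad m_i>0,$$
on $\C/\La$ of total \textsf{mass} at most~$M$.
We call the distinct points~$z_i$ its \textsf{atoms}.\\

\noindent
A \textsf{directed map} is a stable $W^{1,4}$-map $u\colon\Si\lra X$ of energy at most~$M$
from a connected nodal curve of arithmetic genus~1, together with a ray $\R^+\al$
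of nonzero sections of the dualizing sheaf of~$\Si$.
The components on which $\al\neq0$ are \textsf{principal}; they form a torus or a cycle of spheres.
The remaining components form trees, called \textsf{tails}.
Integration of~$\al$ identifies the normalization of each principal component with~$\Si_\La$,
where $\La$ is the same for all of them.
Each principal component thus determines a core, with an atom at the attaching point of each tail
whose mass is the energy of this tail.
The cores are well-defined up to translations and a common dilation.
A \textsf{real structure} on a directed map is an anti-holomorphic involution~$\si$ of~$\Si$
such that $u\circ\si=\phi\circ u$ and $\si^*\al=\ov\al$.

\section{Perturbations compatible with covers}
\label{pert_sec}

\subsection{Construction}
\label{constr_subs}

\noindent
A \textsf{cutoff} is a function $\chi=\chi_0\circ\bm$ on the space of fields,
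where $\bm$ is a finite tuple of moments and $\chi_0$ is smooth and compactly supported.
We set $\supp\chi=\bm^{-1}(\supp\chi_0)$.

\begin{dfn}\label{adm_dfn}
A cutoff $\chi$ is \textsf{admissible} for an open disk $\De\subset\C$ if there exists $C>1$
such that every core $(F,\La)$ with $F=(u,\mu)\in\supp\chi$ satisfies
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} $1/C\le\ell(\La)\le C$;
\item\label{A2} the image of the disk $|z|\le C$ in $\C/\La$ has mass at least~$\hbar$;
\item\label{A3} $\mu(\De)\le\hbar$.
\end{enumerate}
\end{dfn}

\noindent
Suppose $\chi$ is admissible for~$\De$, $(F,\La)$ is a core, and $g^*F\in\supp\chi$.
By~\ref{A1}, the ratio $r(g)/\ell(\La)$ lies in $[1/C,C]$.
By~\ref{A2}, the ball of radius $Cr(g)$ around $g(0)$ in $\C/\La$ has mass at least~$\hbar$.
Thus,
\BE{proper_e}\big\{g\in\wh G\colon g^*F\in\supp\chi\big\}\quad\hbox{is compact modulo }\La.\EE
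Let $N$ be a smooth section of~$TX$ over $\C\times X$ with compact support in $\De\times X$.
Let $(g_*N)(z,q)$ be $N(g^{-1}z,q)$ if $\eps(g)=1$ and $\nd\phi\,N(g^{-1}z,\phi(q))$ otherwise.
Define
\BE{nudfn_e}
\nu_F=\int_{\wh G}\chi(g^*F)\,\frac{g_*N}{r(g)}\,\nd g,\qquad
h(F)=\frac1{\mu(\C/\La)}\int_{\La\backslash\wh G}\eps(g)\,\chi(g^*F)\,\nd g.\EE
The first expression is a section of $TX$ over $\C\times X$.
The second is a number; it is used only if $\La$ has rank~2.
A \textsf{perturbation} is a pair $(\nu,h)$ in which $\nu$ and $h$ are arbitrary finite sums
of such expressions.
Neither $\nu_F$ nor $h(F)$ depends on~$\La$.
By the left invariance of~$\nd g$,
\BE{equiv_e} g_*\nu_{g^*F}=r(g)\,\nu_F \quad\hbox{and}\quad h(g^*F)=\eps(g)\,h(F)
\qquad\forall\,g\in\wh G.\EE
The equation
\BE{CR_e}\prt_xu+J\prt_yu=\nu_F\big(z,u(z)\big)\EE
for $F=(u,\mu)$ is therefore $\wh G$-invariant.
We identify both of its sides with $(0,1)$-forms by means of~$\nd\ov z$.

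\begin{lmm}\label{bounds_lmm}
For every perturbation, there exists $R>2$ with the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{bnd_it} As $(F,\La)$ ranges over the cores with $\ell(\La)=1$,
the sections $\nu_F$ are bounded in every $C^m$-norm and depend continuously on~$F$
in the $C^\infty_{\textnormal{loc}}$-topology.
\item\label{supp_it} If $\ell(\La)=1$ and $\nu_F(z,\cdot)\neq0$, then the ball of radius~$R$ around~$z$
in $\C/\La$ has mass at least~$\hbar$ and the ball of radius $1/R$ has mass at most~$\hbar$.
\end{enumerate}
\end{lmm}

\begin{proof}
The elements $g$ contributing to $\nu_F(z,\cdot)$ in~\eref{nudfn_e} satisfy $r(g)\in[1/C,C]$
and $g^{-1}z\in\De$.
They lie in the translate by~$z$ of a fixed compact subset of~$\wh G$, which gives~\ref{bnd_it}.
The two claims in~\ref{supp_it} follow from \ref{A2} and~\ref{A3}.
\end{proof}

\noindent
By Lemma~\ref{bounds_lmm}\ref{supp_it}, the support of $\nu_F$ in $\C/\La$ is covered by
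at most $M/\hbar$ balls of radius~$2R$.
The supremum over all cores of the scale-invariant quantity
$$\frac12\int_{\C/\La}\big|\nu_F(z,u(z))\big|^2\nd x\,\nd y$$
is thus finite.
We call a perturbation \textsf{small} if this supremum is less than $\hbar^2/M$.
This is an open condition on every finite-dimensional space of perturbations.
For a small perturbation, a \textsf{$\nu$-core} is a core of nonzero mass which satisfies~\eref{CR_e}
and all of whose atoms have masses greater than~$2\hbar$.
By elliptic regularity, its map $u$ is smooth on~$\Si_\La$; it is $J$-holomorphic near the ends.
We denote by $\Pi_F\subset\wh G$ the stabilizer of a field~$F$ and by $\La_F\subset\Pi_F$
the subgroup of translations.

\begin{lmm}\label{prim_lmm}
If $(F,\La)$ is a $\nu$-core, then it has an atom or nonzero $\om$-area,
$\La_F$ is discrete, and $(F,\La_F)$ is a $\nu$-core of mass greater than~$2\hbar$.
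In particular, $[\La_F\!:\!\La]<M/(2\hbar)$ and $[\Pi_F\!:\!\La_F]\le2$.
\end{lmm}

\begin{proof}
Suppose there are no atoms and the area is zero.
By~\eref{energy_e}, the mass is then less than~$\hbar$.
Thus, $\nu_F=0$ by~\ref{A2}, and \eref{energy_e} shows that the mass is zero, a contradiction.
A core invariant under a line of translations has no atoms and satisfies $u^*\om=0$.
Thus, $\La_F$ is discrete.
It has the same rank as~$\La$, since the mass is finite and nonzero.
Since \eref{CR_e} does not involve~$\La$, the pair $(F,\La_F)$ is a $\nu$-core.
It has an atom or nonzero area, which gives the bound on its mass.
Finally, $\Pi_F$ normalizes~$\La_F$ and so consists of isometries.
\end{proof}

\noindent
We call $F$ \textsf{real} if $\Pi_F\neq\La_F$.
In this case, $\Pi_F/\La_F$ acts on $\Si_{\La_F}$ by an anti-holomorphic involution,
and $h(F)=0$ by~\eref{equiv_e} whenever it is defined.

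\begin{lmm}\label{adm_lmm}
Suppose $F=(u,\mu)$ is the field of a $\nu$-core and $\De$ is an open disk with $\mu(\ov\De)<\hbar$.
Every cutoff supported in a sufficiently small neighborhood of~$F$ is admissible for~$\De$.
\end{lmm}

\begin{proof}
Let $(F',\La')$ be a core with $F'=(u',\mu')$ close to~$F$.
Condition~\ref{A3} holds because $\mu'(\ov\De)$ is upper semicontinuous.
Since $\mu(\C)=\infty$, some fixed open disk has $\mu'$-measure greater than~$M$.
This disk does not embed into $\C/\La'$, and so $\ell(\La')$ is bounded above.
If $\ell(\La')$ tended to~0 along a sequence $F'\lra F$, then $F$ would be invariant under
a line of translations, contrary to Lemma~\ref{prim_lmm}.
This gives~\ref{A1}.
By the same lemma, there is a bounded open set~$U$ with $\mu(U)>\hbar$ whose closure
embeds into $\C/\La_F$.
Then $\mu'(U)>\hbar$ and $\ov U$ embeds into $\C/\La'$.
Otherwise, nonzero elements of~$\La'$ lying in $\ov U-\ov U$ would accumulate
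to a nonzero element of~$\La_F$.
This gives~\ref{A2}.
\end{proof}

\subsection{Compactness}
\label{compact_subs}

\noindent
For a small perturbation, a \textsf{$\nu$-map} is a directed map with $0<\om(B)\le M_0$
whose tails are $J$-holomorphic and whose cores satisfy~\eref{CR_e}.
By stability, its cores are $\nu$-cores.
There are fewer than $M/\hbar$ of them, and so \eref{energy_e} bounds its energy by $M-\hbar$.

\begin{prp}\label{compact_prp}
Suppose $\nu_k\lra\nu$ in a finite-dimensional space of perturbations and all of them are small.
Every sequence of $\nu_k$-maps~$b_k$ has a subsequence converging to a $\nu$-map
in Gromov's topology.
The same holds for maps with real structures.
\end{prp}

\begin{proof}
Scale the one-forms so that $\ell(\La_k)=1$.
By Lemma~\ref{bounds_lmm}, the inhomogeneous term of~$b_k$ is supported in boundedly many
flat balls of bounded radii, each of mass at least~$\hbar$, and is bounded in every $C^m$-norm.
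After passing to a subsequence and merging balls, the distances between different balls
are infinite or tend to infinity.
Place a marked point in each ball, away from the atoms, or one marked point anywhere
on a principal component if there are no balls.
Along a further subsequence, the stabilized marked domains converge in the Deligne-Mumford space.
So do the one-forms and the inhomogeneous terms, and the latter vanish near the nodes of the limit.
The compactness theorem for the inhomogeneous Cauchy-Riemann equation~\cite{RT} now provides
a limit~$b$, with $J$-holomorphic tails and no loss of energy.
We forget the marked points and stabilize.\\

\noindent
Each core $F$ of~$b$ is the limit of suitable translates $F_k$ of cores of~$b_k$ in the topology of fields.
Indeed, the maps converge away from a discrete set, and the energy concentrating at a point
is the energy of the tail attached there.
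By Lemma~\ref{bounds_lmm}\ref{bnd_it}, $(\nu_k)_{F_k}\lra\nu_F$.
Thus, $b$ is a $\nu$-map.
In the real case, we choose the marked points in conjugate pairs.
\end{proof}

\noindent
A \textsf{relation} of a $\nu$-map~$b$ with cores $(F_1,\La),\ldots,(F_m,\La)$ is a triple
$(i,j,\La g)$ with $g\in\wh G$ and $g^*F_i=F_j$.
The \textsf{complexity} of~$b$ is the tuple $\fc(b)=(c_1,c_2,-c_3,c_4)$, where
$c_1$ is the number of nodes in the union of the principal components,
$c_2$ is the total energy of the tails, $c_3$ is the number of tails,
and $c_4$ is the number of relations.
We order these tuples lexicographically.
The $J$-holomorphic trees of energy at most~$M$ have only finitely many different energies.
Along with Lemma~\ref{prim_lmm}, this shows that the complexities lie in a finite set independent of~$\nu$.

\begin{lmm}\label{semicont_lmm}
If $b_k\lra b$ as in Proposition~\ref{compact_prp}, then $\fc(b_k)\le\fc(b)$ for all large~$k$.
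If $\fc(b_k)=\fc(b)$ for all~$k$, then suitable translates of the cores of~$b_k$ converge smoothly
to the cores of~$b$, and the atoms and the relations of~$b_k$ converge bijectively to those of~$b$.
\end{lmm}

\begin{proof}
The number $c_1$ cannot drop in the limit.
If it is unchanged, the principal components correspond bijectively and no mass escapes to their ends.
The energy $c_2$ then increases by the energy of the new bubbles on the principal components.
If it is unchanged as well, the maps converge smoothly on these components, and the atoms can only merge.
Suppose they do not.
Let $(i,j,\La_kg_k)$ be relations of~$b_k$.
The factors $r(g_k)$ are bounded away from $0$ and~$\infty$ by Lemma~\ref{prim_lmm}.
Since $g_k$ identifies two convergent nonzero measures, it is bounded modulo~$\La_k$.
Thus, these relations subconverge to a relation of~$b$.
Two relations with the same $(i,j)$ differ by an anti-holomorphic transformation or
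by a nontrivial translation of~$\C/\La_k$ of bounded order.
Their limits are therefore distinct.
\end{proof}

\subsection{Transversality}
\label{trans_subs}

\noindent
The cores of mass less than~$M$, with the rank of~$\La$ and the masses of the atoms fixed,
form a Banach manifold.
The moments of $g^*F$ are smooth functions of $g$ and the core,
and the compactness in~\eref{proper_e} is locally uniform.
Thus, \eref{CR_e} and~$h$ are smooth on this manifold.
The right-hand side of~\eref{CR_e} contributes a compact operator to the linearization.\\

\noindent
Suppose $(F,\La)$ is a $\nu$-core without atoms and $\La$ has rank~2.
We record a deformation of~$(u,\La)$ by the variation of the map $u$ on~$\C$.
The tangent space is then
$$\cT_\La=W^{1,4}(\C/\La;u^*TX)\oplus\big\{\nd u(Az)\colon A\in\textnormal{End}_\R\C\big\}.$$
It contains the tangent space $K_F=\{\nd u(a+cz)\colon a\in\C,\,c\in\R\}$ of the $G$-orbit of~$F$.
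Since $u$ is somewhere an immersion, the above sum is direct and $\dim K_F=3$.
The linearization $D_F$ of~\eref{CR_e} is the sum of a Cauchy-Riemann operator
and an integral operator of finite range.
It acts on all sections of $u^*TX$ over~$\C$ and commutes with~$\Pi_F$.
The differential $\nd h$ factors through averaging over~$\La_F/\La$.
The operator
\BE{bD_e}\bD_\La\equiv(D_F,\nd h)\colon\cT_\La/K_F\lra L^4(\C/\La;u^*TX)\oplus\R\EE
is thus defined for {\it every} subgroup $\La\subset\La_F$ of finite index.
If $\La$ is normal in~$\Pi_F$, it is $\Pi_F/\La$-equivariant, with the action on~$\R$ given by~$\eps$.\\

\noindent
The index of~\eref{bD_e} vanishes on each isotypic component.
Indeed, $u^*TX$ has degree zero, and so $D_F$ twisted by any flat bundle has index zero.
The remaining parameters are the three deformations of~$\La$ up to dilation,
less the two translations and the equation $h=0$.
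If $F$ is real, their invariant and anti-invariant parts contribute $1-1$ and $2-1-1$.

\begin{lmm}\label{enough_lmm}
Suppose $F=(u,\mu),F_1,\ldots,F_m$ are fields of $\nu$-cores lying in distinct $\wh G$-orbits.
Let $\cP$ be the space of perturbations built from cutoffs whose supports miss
the orbits of $F_1,\ldots,F_m$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{zero_it} The forms $\nu'_F(\cdot,u)$ with $(\nu',0)\in\cP$ are $L^4$-dense in the space of
$\Pi_F$-invariant $u^*TX$-valued $(0,1)$-forms on~$\Si_{\La_F}$.
If $F$ is not real and $\La_F$ has rank~2, then $h'(F)\neq0$ for some $(0,h')\in\cP$.
\item\label{first_it} Suppose $F$ has no atoms, $\La_F$ has rank~2, and $\La\subset\La_F$ is
a normal subgroup of~$\Pi_F$ of finite index.
There exists $(\nu',h')\in\cP$ vanishing at~$F$ such that the operator~\eref{bD_e}
for $(\nu+t\nu',h+th')$ is invertible for all small $t\neq0$.
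\end{enumerate}
\end{lmm}

\begin{proof}
Choose cutoffs $\chi_k\ge0$ with $\chi_k(F)>0$ and with nested supports shrinking to~$F$.
By Lemma~\ref{adm_lmm}, they are eventually admissible for any given disk $\De$ with $\mu(\ov\De)<\hbar$.
By~\eref{proper_e}, their supports eventually miss the orbits of $F_1,\ldots,F_m$,
and the supports of the functions $g\mapsto\chi_k(g^*F)$ shrink to~$\Pi_F$.
These functions are invariant under the left action of~$\Pi_F$.
We scale $\chi_k$ so that
\BE{delta_e}\chi_k(g^*F)\,\nd g\lra\sum_{\ga\in\Pi_F}\de_\ga\,.\EE
The sections $\nu'_F$ determined by $\chi_k$ and~$N$ then converge to $\sum_\ga\ga_*N$.
Every point other than an atom lies in a disk~$\De$ as above.
This gives~\ref{zero_it}.\\

\noindent
Let $\Ga=\Pi_F/\La$, $K\subset\cT_\La$ be the preimage of $\ker\bD_\La$,
and $l$ be a linear functional on~$K/K_F$.
Choose a tuple $\bm$ of moments whose differential at~$F$ is injective on~$K$.
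The map $g\mapsto\bm(g^*F)$ then embeds a neighborhood of the identity in~$G$.
There is thus a smooth function~$f$ which vanishes on the image of this neighborhood and satisfies
$\nd(f\circ\bm)|_K=l$.
For large~$k$, the cutoff $\chi_k\cdot(f\circ\bm)$ vanishes on the entire orbit of~$F$,
and so the expressions~\eref{nudfn_e} determined by it vanish at~$F$.
By~\eref{delta_e}, their linearizations on~$K$ converge, up to positive constants, to
$$\xi\longmapsto\sum_{\ga\in\Ga}l(\ga^*\xi)\,\ga_*\Big(\sum_{\la\in\La}\la_*N\Big)(\cdot,u)
\qquad\hbox{and}\qquad \xi\longmapsto\sum_{\ga\in\Ga}l(\ga^*\xi)\,\eps(\ga).$$
The sections $\sum_\la\la_*N(\cdot,u)$ and $1\in\R$ span the cokernel of~$\bD_\La$.
These limits therefore span the space of $\Ga$-equivariant homomorphisms from the kernel to the cokernel.
This space is finite-dimensional, and so each of its elements is induced by
an element of~$\cP$ vanishing at~$F$.
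It contains an isomorphism, because the index vanishes on each isotypic component.
Any element of~$\cP$ vanishing at~$F$ and inducing an isomorphism satisfies~\ref{first_it}.
\end{proof}

\begin{prp}\label{trans_prp}
There exists a small perturbation $(\nu,h)$ such that the domain of every $\nu$-map is smooth
and the operator~\eref{bD_e} is invertible for every $\nu$-map with $h=0$.
\end{prp}

\begin{proof}
Call a $\nu$-map \textsf{irregular} if it violates one of these two conditions.
A limit of irregular maps as in Proposition~\ref{compact_prp} is irregular.
Given a small perturbation, let $\fc$ be the largest complexity of an irregular map and
$Z$ be the set of irregular maps of complexity~$\fc$.
By Lemma~\ref{semicont_lmm}, $Z$ is compact, and slight changes of the perturbation within
a finite-dimensional space create no irregular maps of larger complexity.
We show that an arbitrarily slight change removes those of complexity~$\fc$.
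The claim then follows in finitely many steps, starting from $(\nu,h)=(0,0)$.\\

\noindent
For $b\in Z$, choose one core $(F,\La)$ of~$b$ for each $\wh G$-orbit represented among its fields,
and replace it by $(F,\La_F)$.
We call the resulting tuple the \textsf{reduction} of~$b$.
Let $\cB_b$ be the Banach manifold of nearby tuples of cores, with the same masses of atoms,
in which the real members remain invariant under their involutions.
The lattices in~$\cB_b$ vary as follows.
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item If the principal component of $b$ is a torus, the lattice varies with fixed covolume.
This gives three parameters, or one if the field is real.
\item Otherwise, the lattices lie on a common line.
If $b$ has a relation with $\eps(g)=-1$, this line is $\R$ or~$\fI\R$;
we keep the lattices fixed and set $e=0$.
If it has no such relation, we let them rotate together and set $e=1$.
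\end{enumerate}
By Lemma~\ref{semicont_lmm}, the reductions of the maps of complexity~$\fc$ close to~$b$ lie in~$\cB_b$
and are close to the reduction of~$b$, after each member is moved by an element of~$G$.
On~$\cB_b$, we impose~\eref{CR_e} for each member.
If the domain of~$b$ is smooth and its field is not real, we also impose $h=0$.
Let $\ev$ be the evaluation at the atoms and the ends, taking one point from each conjugate pair
on a real member.
Its target is a product of copies of $X$ and~$X^\phi$.\\

\noindent
The linearized equation remains Fredholm on the kernel of~$\nd\,\ev$.
By Lemma~\ref{enough_lmm}\ref{zero_it}, there is thus a finite-dimensional space~$P$ of changes
of the perturbation with the following property.
Near the reduction of~$b$, the equation cuts out a submanifold of $\cB_b\times P$ transversally,
and $\ev$ is a submersion on it.
This property is open and is preserved by enlarging~$P$.
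Since $Z$ is compact, one space~$P$ serves for all $b\in Z$.
For all small elements of~$P$, the reductions of the irregular maps of complexity~$\fc$ then lie in
finitely many of these submanifolds.
We apply Sard's theorem to the projections to~$P$, after imposing on~$\ev$ any of countably many
constraints.
For almost every small element of~$P$, all of the constrained solution spaces have
the expected dimensions.
Each member of a solution can be translated, in two directions if it is not real and in one if it is.
A solution space is thus empty if its expected dimension modulo these translations is negative.\\

\noindent
{\it Suppose the domains of the maps in $Z$ are singular.}
Every atom is mapped to~$S$.
By Lemma~\ref{spheres_lmm}, an atom on a non-real member or a conjugate pair of atoms
changes the dimension by at most $2-4$, and a real atom changes it by at most $1-2$.
If the principal component is a torus, there is at least one atom.
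The dimension modulo translations is then at most $3-2-2<0$ in the non-real case
and at most $1-1-1<0$ in the real case.\\

\noindent
If the principal components form a cycle, consider the following graph with an involution.
Its set $\cE$ of edges consists of the $G$-orbits of the fields of the map and of their conjugates.
The half-edges are the ends, and the set $\cV\subset X$ of vertices consists of their images.
Modulo translations, a non-real member of the reduction contributes $2n-2$ to the dimension and
accounts for two edges.
A real member contributes $n-1$ and accounts for one edge.
The evaluation at the ends takes values in the manifold of equivariant maps from the set of
half-edges to~$X$, which has dimension $2n|\cE|$.
The maps with the incidences prescribed by the graph form a submanifold of dimension~$n|\cV|$.
Since the components form a cycle, each vertex is the image of at least two half-edges,
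and so $|\cV|\le|\cE|$.
The dimension modulo translations is therefore at most
$$e+(n-1)|\cE|-2n|\cE|+n|\cV|\le e-|\cE|.$$
This is negative, because $|\cE|\ge2$ if $e=1$.
Thus, no irregular maps of complexity~$\fc$ remain.\\

\noindent
{\it Suppose the domains of the maps in $Z$ are smooth.}
After the above change, the $\Pi_F$-invariant part of $\bD_{\La_F}$ is invertible for every
irregular map $(F,\La)$ of complexity~$\fc$.
These maps are thus isolated among the maps of complexity~$\fc$ with $h=0$, and so finite in number.
Apply Lemma~\ref{enough_lmm}\ref{first_it} to one field~$F$ in each of their $\wh G$-orbits,
with a multiple of~$\La_F$ contained in all the lattices involved, and add the resulting perturbations.
For small $t\neq0$, these maps remain solutions and cease to be irregular.
Any irregular maps of complexity~$\fc$ for $t\lra0$ would converge to one of them,
with their reductions converging in~$\cB_b$.
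By the uniqueness in the implicit function theorem, they would eventually coincide with it.
Thus, there are none for small $t\neq0$.
\end{proof}

\subsection{Virtual counts}
\label{virt_subs}

\noindent
From now on, $(\nu,h)$ is as in Proposition~\ref{trans_prp}.
A $\nu$-map is then a pair $(F,\La)$ up to the action of~$G$, and its automorphism group is $\La_F/\La$.
By Proposition~\ref{compact_prp}, only finitely many $\nu$-maps satisfy $h=0$.
A $\nu$-map with a real structure~$\si$ is a pair $(F,\Pi)$, where $F$ is real and
$\Pi\subset\Pi_F$ is a subgroup of finite index not contained in~$\La_F$.
Here $\La=\Pi\cap\La_F$, and $\si$ is the nontrivial element of~$\Pi/\La$.
The linearization of the real problem at $(F,\Pi)$ is the $\Pi$-invariant part of~\eref{bD_e},
which is invertible.
The real orientation thus assigns a sign $\sgn^\phi(F,\Pi)$ to this solution.
Let $B_F$ be the degree of $(F,\La_F)$.
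If $d\,\om(B_F)\le M_0$, define
\BE{RF_e}R_F(d)=\frac1d\sum_{\substack{[\Pi_F:\Pi]=d\\ \Pi\not\subset\La_F}}\sgn^\phi(F,\Pi).\EE
The isomorphisms between the pairs $(F,\Pi)$ with a given~$\La$ are induced by
the $d$ elements of~$\La_F/\La$.
Thus, \eref{RF_e} counts their isomorphism classes with the weights $\sgn^\phi/|\Aut|$.\\

\noindent
The virtual class in \cite[Section~1.2]{RealGWsI} is given by the $\phi$-invariant version
of the constructions of~\cite{FO,LT}; we recall the properties that we need.
The domain of a stable real map~$b$ is stabilized by conjugate pairs of points constrained to
local hypersurfaces in~$X$.
This identifies the domains of the nearby maps, up to~$\Aut(b)$, with fibers of a versal deformation.
An \textsf{obstruction space} at~$b$ is a finite-dimensional $\Aut(b)$-invariant space of
real inhomogeneous terms on this deformation that vanish near the nodes.
By the gluing theorem, the maps with $\dbar_Ju$ in a sum of obstruction spaces form an orbifold
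wherever the linearized problem is surjective.
The real orientation orients this orbifold relative to its obstruction bundle.
Compatible sections of these bundles with a compact zero set have a virtual count,
which is unchanged by enlarging the obstruction spaces and by compact cobordisms.
The sections need only be continuous; see also~\cite{Pardon}.
The number $\GW_{1,B}^\phi$ is the virtual count for the section~$\dbar_J$.

\begin{prp}\label{virt_prp}
If $0<\om(B)\le M_0$, then
$$2\,\GW_{1,B}^\phi=\sum_{dB_F=B}R_F(d),$$
where the sum is over $d\in\Z^+$ and the $G$-orbits of the real fields $F$ of $\nu$-maps.
\end{prp}

\begin{proof}
Let $\cZ$ be the space of pairs $(t,b)$, where $t\in[0,1]$ and $b$ is a $t\nu$-map of degree~$B$
with a real structure.
It is compact by Proposition~\ref{compact_prp}.
The sections $\al$ with $\si^*\al=\ov\al$ form a real line.
The fiber of~$\cZ$ over~0 is thus a double cover of $\ov\fM_{1,0}^\phi(B;J)$,
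and its virtual count is $2\GW_{1,B}^\phi$.
In order to obtain a cobordism, we approximate $\nu$ by terms with values in obstruction spaces.\\

\noindent
Cover the set of maps occurring in~$\cZ$ by finitely many neighborhoods~$\cU_i$ of such maps~$b_i$.
The required hypersurfaces exist, since a principal component without tails has nonzero area.
Each tail of~$b_i$ has energy greater than~$2\hbar$, while a small neighborhood of a node
between principal components has energy less than~$\hbar$.
By Lemma~\ref{bounds_lmm}\ref{supp_it}, we can thus choose $\cU_i$ so that the inhomogeneous
terms~$\nu_b$ of all maps $b\in\cU_i$ are supported in the interior of a fixed compact subset~$K_i$
of the smooth locus, over which we trivialize the deformation.
By Lemma~\ref{bounds_lmm}\ref{bnd_it}, they depend continuously on~$b$ and form a set of
$TX$-valued one-forms on $K_i\times X$ which is bounded in every $C^m$-norm.
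Choose finite-rank operators $\pi_{i,k}$ on such forms, commuting with $\Aut(b_i)$ and the conjugation,
which converge to the identity uniformly on this set in every $C^m$-norm.
The spectral projections of an invariant Laplacian, multiplied by an invariant bump function, will do.
Choose continuous functions $\rho_i\ge0$ supported in~$\cU_i$ whose sum is~1 on
a closed neighborhood~$\cU$ of the maps occurring in~$\cZ$.
The terms
$$\nu^{(k)}_b=\sum_i\rho_i(b)\big(\pi_{i,k}\nu_b\big)^{0,1}$$
converge to~$\nu_b$ uniformly in $b\in\cU$.\\

\noindent
Let $\cZ_k\subset[0,1]\times\cU$ be the solution set of the equation with $t\nu$ replaced by~$t\nu^{(k)}$.
By the proof of Proposition~\ref{compact_prp}, it is compact, and every sequence of points of~$\cZ_k$
with $k\lra\infty$ subconverges to a point of~$\cZ$.
For large~$k$, the maps in $\cZ_k$ thus lie in the interior of~$\cU$.
Take the images of the operators $\pi_{i,k}$ as obstruction spaces, and add further obstruction spaces
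to achieve surjectivity along~$\cZ_k$.
This presents $\cZ_k$ as the zero set of continuous sections, and so its fibers over $0$ and~$1$
have the same virtual count.
The fiber over~1 lies in small neighborhoods of the finitely many solutions $(F,\Pi)$.
The domains are smooth there, and $\nu^{(k)}-\nu$ is a uniformly small compact perturbation of
a Fredholm section with nondegenerate zeros.
It does not change their local degrees, and so each $(F,\Pi)$ contributes $\sgn^\phi/|\Aut|$.
\end{proof}

\section{Signs and congruences}
\label{count_sec}

\subsection{Comparisons of signs}
\label{signs_subs}

\noindent
For a rank~2 lattice $\La=\ov\La$, let $\de(\La)=1$ if $\La$ is spanned by a real and
an imaginary vector and $\de(\La)=-1$ otherwise.
The former holds if and only if the conjugation acts trivially on $\La/2\La$.
Thus, $\de$ is unchanged by passing to an invariant sublattice of odd index.\\

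\noindent
Let $\R\ov\cM_{1,1}$ be the moduli space of stable real genus~1 curves with one conjugate pair
$z^\pm$ of marked points.
Let $\det\dbar$ be the determinant line of the standard real Cauchy-Riemann operator on functions.
By \cite[Propositions~5.9,6.1]{RealGWsI}, the line bundle
\BE{DM_e}\La_\R^2\big(T\R\ov\cM_{1,1}\big)\otimes\det\dbar\EE
has a natural orientation over all of~$\R\ov\cM_{1,1}$.
The kernel of~$\dbar$ is~$\R$ and its cokernel is dual to~$\R\al$.
A ray $\R^+\al$ with $\si^*\al=\ov\al$ thus orients $\det\dbar$.
A smooth curve with such a ray can be written as
$$\C/\La,\qquad \La\cap\R=\Z,\qquad \al=\nd z,\qquad
\si(z)=\ov z+c\quad\hbox{with}\quad c\in\{0,1/2\},\qquad z^+=\fI y.$$
If $\tau$ is the covolume of~$\La$, then $y$ is well-defined up to multiples of~$\tau/2$.
The form $\nd\tau\wedge\nd y$ is thus well-defined on the space of such curves.

\begin{lmm}\label{DM_lmm}
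Up to one overall sign, the natural orientation of~\eref{DM_e} is the product of
$\de(\La)\,\nd\tau\wedge\nd y$ and the orientation of $\det\dbar$ determined by~$\al$.
\end{lmm}

\begin{proof}
The space of smooth marked curves with a ray has three components.
Two of them have $\de=1$ and are distinguished by~$c$.
The third has $\de=-1$, and both values of~$c$ can be used on it.
The coordinate $w=e^{2\pi\fI z}$ identifies the curve with $\C^*/\kappa^\Z$, where
$\kappa=\de(\La)e^{-2\pi\tau}$, and the involution with $w\mapsto e^{2\pi\fI c}/\ov w$.
For either value of~$c$, the pairs $(\kappa,y)$ close to $(0,1)$ form a chart on $\R\ov\cM_{1,1}$
around a curve with one isolated real node.
The form $\al=\nd w/(2\pi\fI w)$ extends over $\kappa=0$ without vanishing.
Since $\nd\kappa=-2\pi\kappa\,\nd\tau$, the orientation $\de(\La)\,\nd\tau\wedge\nd y$ extends as well.
These two charts connect the third component with each of the other two.
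\end{proof}

\noindent
Let $(F,\La)$ be a $\nu$-map with $h(F)=0$.
We orient $\det\bD_\La$ by the complex orientation of $\det D_F$ and by fixed orientations of
$\textnormal{End}_\R\C$, of the Lie algebra of~$G$, and of~$\R$.
Since $\bD_\La$ is invertible, this defines a sign $\sgn(F,\La)$.\\

\noindent
Let $H$ be $\La_F$ or~$\Pi_F$, and suppose $\La$ is normal in~$H$.
Let $V$ be a real representation of $H/\La$ with $V^{\La_F}=0$.
An $H$-equivariant operator~$D$ on sections of a bundle~$W$ over~$\C$ induces an operator~$D^V$
on the $H$-invariant sections of $W\otimes_\R V$.
The operator $D_F^V$ is invertible, because $\bD_\La$~is.
So is the operator $\dbar^V$ on a trivial bundle.
For two invertible operators with compact difference, let $[D\!:\!D']=\pm1$ compare
the tautological orientations of their determinant lines along the segment between them.
Define
$$s_\C(V)=\big[D_F^V\!:\!\dbar^V\big]\qquad\hbox{if}\quad H=\La_F,$$
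using any trivialization of the degree~0 bundle $u^*TX$ over $\C/\La_F$.
This sign compares the tautological and complex orientations of $\det D_F^V$.\\

\noindent
If $F$ is real, the real orientation determines a homotopy class of real trivializations~$\Psi$ of
$$u^*\big(TX\oplus L^*\oplus\phi^*\ov L^*\big)\lra\C/\La_F.$$
It is characterized by inducing $[\psi]$ on the top exterior power and $\fs$ over the real locus;
see \cite[Proposition~5.2]{RealGWsI} and \cite[Section~1]{RealGWsGeom}.
It is therefore compatible with pullbacks by real covers.
Since $2\deg u^*L=\deg u^*TX=0$, we can choose a holomorphic structure on~$u^*L^*$
of infinite order in the Picard group.
It induces an operator $D_L$ on the last two summands which is invertible on every finite
unramified cover.
Using~$\Psi$, define
$$s_\R(V)=\big[(D_F\oplus D_L)^V\!:\!\dbar^V\big]\qquad\hbox{if}\quad H=\Pi_F.$$
Both signs are multiplicative under direct sums.
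We extend them to all representations by setting them equal to~1 if $\La_F$ acts trivially.

\begin{lmm}\label{signs_lmm}
The signs $s_\C$ and $s_\R$ have the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{cx_it} They equal~1 on every representation with an invariant complex structure.
\item\label{ind_it} $s_\R\big(\Ind_{\La_F}^{\Pi_F}V\big)=s_\C(V)$.
\item\label{sC_it} $\sgn(F,\La)=\sgn(F,\La_F)\,s_\C\big(\R[\La_F/\La]\big)$.
\item\label{sR_it} $\sgn^\phi(F,\Pi)=\varepsilon_F\,\de(\Pi\cap\La_F)\,s_\R\big(\R[\Pi_F/\Pi]\big)$,
with $\varepsilon_F=\pm1$ independent of~$\Pi$.
\end{enumerate}
\end{lmm}

\begin{proof}
In the setting of~\ref{cx_it}, all operators along the segment commute with the complex structure of~$V$.
Their determinant lines thus carry continuously varying complex orientations,
which are the tautological ones at the two endpoints.
Frobenius reciprocity identifies the operators twisted by the induced representation with
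the operators twisted by~$V$.
Since $D_L^V$ and $\dbar^V$ are complex linear and invertible, \ref{ind_it} follows.\\

\noindent
Write $\R[\La_F/\La]=\R\oplus V$.
Then $\bD_\La=\bD_{\La_F}\oplus D_F^V$, and the complex orientations respect this splitting.
This gives~\ref{sC_it}.\\

\noindent
By \cite[Sections~3.2,3.3]{RealGWsGeom}, the real moduli space is oriented as follows.
One adds a conjugate pair of marked points and uses the complex orientation for the position of~$z^+$.
One then combines the natural orientation of~\eref{DM_e} with the isomorphism
$\det D_F\approx(\det\dbar)^{\otimes n}$.
This isomorphism is induced by~$\Psi$, by the canonical orientation of $(\det\dbar)^{\otimes2}$,
and by the complex orientation of $\det D_L$ obtained by projecting to~$u^*L^*$.
The last orientation is the tautological one, since $D_L$ is invertible.
By Lemma~\ref{DM_lmm}, $\de(\La)\sgn^\phi(F,\Pi)$ is thus, up to a universal sign,
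the sign of the $\Pi$-invariant part of~$\bD_\La$ with respect to the orientation determined by
$\Psi$, by~$\al$, by the deformation of~$\La$ that stretches the imaginary axis,
and by the translation along the real axis.
All four are pulled back from $(F,\Pi_F)$.
Write $\R[\Pi_F/\Pi]=\R\oplus V$; then $V^{\La_F}=0$, because $\Pi\La_F=\Pi_F$.
On $\Pi$-invariant sections, each of the operators involved is the direct sum of
its $\Pi_F$-invariant part and its twist by~$V$.
The kernel and cokernel of~$\dbar$, the stretching, and the translation all belong to the first summand.
The second summand contributes $s_\R(V)$, which gives~\ref{sR_it}.
\end{proof}

\noindent
The other orientation convention, that of~\cite{RealGWsI}, gives the same signs when it applies.
This is \cite[Lemma~3.1]{RealGWsGeom} with $g=1$ and $\deg L=0$.

\begin{lmm}\label{char_lmm}
Suppose $\Ga$ is a finite group and $s$ is a $\pm1$-valued function on its real representations
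which is multiplicative under direct sums and satisfies Lemma~\ref{signs_lmm}\ref{cx_it}.
Then
$$\Th(g)\equiv s\big(\R[\Ga]\big)\,s\big(\R[\Ga/\langle g\rangle]\big)$$
is a homomorphism from $\Ga$ to~$\{\pm1\}$.
\end{lmm}

\begin{proof}
An irreducible representation $V$ with $s(V)=-1$ has only real scalar endomorphisms.
Its multiplicity in $\R[\Ga/\langle g\rangle]$ is thus $\dim V^g$.
Since $(-1)^{\dim V-\dim V^g}=\det(g|_V)$, the function $\Th$ is the product of
the determinants of these representations.
\end{proof}

\subsection{Counts of complex solutions}
\label{complex_subs}

\begin{lmm}\label{zero_lmm}
For every degree $B$, the sum of the numbers $\sgn(F,\La)/[\La_F\!:\!\La]$ over the $\nu$-maps
of degree~$B$ with $h=0$ is zero.
\end{lmm}

\begin{proof}
Since $B$ is not a torsion class, there is a closed co-oriented submanifold $Y\subset X$ of
codimension~2 with $Y\cdot B\neq0$.
We take it transverse to the finitely many maps in question.
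Consider the Banach manifold of pairs $(u,\La)$ of degree~$B$ and energy less than~$M$
such that $\La$ has covolume~1 and $u(0)\in Y$.
Equation~\eref{CR_e} and the equation $h=t$ define an oriented Fredholm section of index~0 on it,
for each $t\in\R$.
For $t=0$, its zeros are nondegenerate.
They are the translates $u(\cdot+a)$ of the maps in question, with $a\in u^{-1}(Y)/\La_F$.
Their signed count is $\pm Y\cdot B$ times the sum in the statement.
By Propositions~\ref{compact_prp} and~\ref{trans_prp}, the set of all solutions of~\eref{CR_e}
in this manifold is compact.
The degree of the section is thus independent of~$t$, and there are no zeros for large~$t$.
\end{proof}

\noindent
For a $\nu$-map $(F,\La)$ with $h(F)=0$, let $\Th_\C$ be the character of $A\equiv\La_F/\La$
obtained from~$s_\C$ by Lemma~\ref{char_lmm}.
We call $(F,\La)$ \textsf{good} if $\Th_\C$ is trivial.
The conjugation $z\mapsto\ov z$ acts on the set of $\nu$-maps with $h=0$, taking degree~$B$ to~$-\phi_*B$.
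It identifies the operators defining~$s_\C$ and so preserves the good maps.

\begin{crl}\label{even_crl}
The number of good $\nu$-maps of each degree $B$ is even.
If $\phi_*B=-B$, then so is the number of those for which $F$ is real and $\La=\ov\La$.
\end{crl}

\begin{proof}
By Lemma~\ref{signs_lmm}\ref{sC_it}, the signed count of the good maps of degree~$B$ is
$$\sum_{(F,\La)}\frac{\sgn(F,\La)}{|A|}\sum_{a\in A}\Th_\C(a)
=\sum_{(F,\La)}\frac1{|A|}\sum_{a\in A}\sgn(F,\La+\Z a).$$
The pairs $(\La,a)$ with $a$ of order~$k$ and $\La+\Z a=\La'$ correspond to the surjections
$\La'\lra\Z_k$.
Their number $j_k$ depends only on~$k$, and $|A|=k[\La_F\!:\!\La']$.
The right-hand side is thus a combination, with the coefficients $j_k/k$, of the sums of
Lemma~\ref{zero_lmm} for the degrees $B'$ with $kB'=B$.
It vanishes, which gives the first claim.
The maps in the second claim are the fixed points of the conjugation.
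\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}
\label{wrapup_subs}

\begin{prp}\label{local_prp}
Suppose $F$ is a real field of a $\nu$-map and $d\,\om(B_F)\le M_0$.
The number
\BE{local_e}\sum_{\substack{k|d\\ k~\textnormal{odd}}}\frac{|\Z_k^\times|}{k}\,R_F(d/k)\EE
is an integer.
It has the same parity as the number of sublattices $\La=\ov\La$ of index~$d$ in~$\La_F$
such that $(F,\La)$ is good.
\end{prp}

\begin{proof}
For a sublattice $\La=\ov\La$ of index~$d$, let $\Ga=\Pi_F/\La$ and $A=\La_F/\La$.
We sum over all anti-holomorphic symmetries of $(F,\La)$, whether or not they are involutions, and set
$$T(\La)=\frac{\varepsilon_F\,\de(\La)}{d}\sum_{g\in\Ga-A}s_\R\big(\R[\Ga/\langle g\rangle]\big).$$
By Lemma~\ref{char_lmm}, this is up to sign the average of a $\pm1$-valued character of~$\Ga$
over a coset of~$A$.
By Lemma~\ref{signs_lmm}\ref{ind_it}, this character restricts to $\Th_\C$ on~$A$.
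Thus, $T(\La)=\pm1$ if $(F,\La)$ is good and $T(\La)=0$ otherwise.
It remains to show that the sum of the numbers $T(\La)$ equals~\eref{local_e}.\\

\noindent
Suppose $g\in\Ga-A$ has order~$2k$, and let $\Pi\subset\Pi_F$ be the preimage of~$\langle g\rangle$.
Sending $g$ to~1 defines a surjection $\rho\colon\Pi\lra\Z_{2k}$ with $(-1)^\rho=\eps$
and $\ker\rho=\La$.
This is a bijection between the pairs $(\La,g)$ with $g$ of order~$2k$ and
the pairs $(\Pi,\rho)$ of this kind with $[\Pi_F\!:\!\Pi]=d/k$.
By Lemma~\ref{signs_lmm}\ref{sR_it},
\BE{Tsum_e}\sum_\La T(\La)=\frac1d\sum_{k|d}
\sum_{\substack{[\Pi_F:\Pi]=d/k\\ \Pi\not\subset\La_F}}\!\!\!
\sgn^\phi(F,\Pi)\sum_\rho\de(\Pi\cap\La_F)\,\de(\ker\rho).\EE

\noindent
Suppose $k$ is odd.
Each term of the inner sum then equals~1, because $\ker\rho$ has index~$k$ in $\Pi\cap\La_F$.
The homomorphisms~$\rho$ correspond to the surjections $\Pi\lra\Z_k$.
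The action of~$\Pi$ on the real part of~$z$ defines a surjection of~$\Pi$ onto a group isomorphic to~$\Z$.
Its kernel consists of imaginary translations and reflections, each of which is conjugate
to its inverse.
Every homomorphism to~$\Z_k$ vanishes on this kernel.
The inner sum in~\eref{Tsum_e} thus equals~$|\Z_k^\times|$.\\

\noindent
Suppose $k$ is even.
If $\Pi$ contains a reflection, there is no~$\rho$, since $\Z_{2k}$ has no odd element of order~2.
Otherwise, $\Pi$ is the fundamental group of a Klein bottle,
$$\Pi=\langle a,b\,|\,aba^{-1}=b^{-1}\rangle,$$
where $a$ is a glide reflection and $b$ is an imaginary translation.
The homomorphisms $\rho$ are then given by independent choices of $\rho(a)\in\Z_{2k}^\times$
and $\rho(b)\in\{0,k\}$.
If $\rho(b)=0$, the kernel is spanned by $a^{2k}$ and~$b$, and $\de(\ker\rho)=1$.
If $\rho(b)=k$, the kernel contains the translation $a^kb$ but not its imaginary part~$b$,
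and $\de(\ker\rho)=-1$.
The inner sum in~\eref{Tsum_e} thus vanishes.
By~\eref{RF_e}, the right-hand side of~\eref{Tsum_e} equals~\eref{local_e}.
\end{proof}

\noindent
We now deduce Theorem~\ref{main_thm}.
Given $B$ with $\om(B)>0$, take $M_0\ge\om(B)$.
Sum~\eref{local_e} over the real fields~$F$ and the integers~$d$ with $dB_F=B$.
If $\phi_*B\neq-B$, there are no such pairs.
Otherwise, the result is an even integer by Proposition~\ref{local_prp} and Corollary~\ref{even_crl}.
In either case, Proposition~\ref{virt_prp} gives
\BE{final_e}\sum_{\substack{kB'=B\\ k~\textnormal{odd}}}\frac{|\Z_k^\times|}{k}\,\GW_{1,B'}^\phi\in\Z.\EE
We substitute~\eref{main_e} into~\eref{final_e} and use $\sum_{j|k}|\Z_j^\times|=k$ to obtain
$$\sum_{\substack{kB'=B\\ k~\textnormal{odd}}}\nE_{1,B'}^\phi\in\Z.$$
The integrality of $\nE_{1,B}^\phi$ follows by induction on the divisibility of~$B$ modulo torsion.
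Corollary~\ref{main_crl} follows from~\eref{main_e} and the identity
$\sum_{k~\textnormal{odd}}2x^k/k=\log\frac{1+x}{1-x}$. \qed

\end{document}
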